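\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[mathscr]{eucal}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Residues, tori and the top weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Harder states that, for a simple normal crossings log Calabi--Yau pair or a semistable Calabi--Yau degeneration, $W_{2k-1}H^k$ is the kernel of restriction to a single real torus. We give a short proof of both cases. It uses the standard constructions of the two weight filtrations, Serre duality and Hodge symmetry. It needs neither the minimal model program nor any construction of cycles or homotopies.
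\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the weight filtration in two situations.
\begin{enumerate}
\item A \emph{log Calabi--Yau pair} $(X,Y)$. Here $X$ is a connected projective manifold, and $Y$ is a simple normal crossings (snc) divisor with $K_X+Y\sim 0$.
\item A \emph{Calabi--Yau degeneration} $(\mathscr{X},\pi)$. Here $\mathscr{X}$ is a K\"ahler manifold with $K_{\mathscr{X}}\sim 0$, and $\pi$ is a projective map onto a disc with connected fibers $X_t$. The fiber $X_0$ is a reduced snc divisor and the other fibers are smooth.
\end{enumerate}
We write $W_\bullet$ for Deligne's weight filtration on $H^*(X\setminus Y;\Q)$, and also for the weight filtration of the limit mixed Hodge structure on $H^*(X_1;\Q)$. Our purpose is to give a simpler proof of the following theorem of Harder \cite[Theorem 1.1]{harder}.

\begin{theorem}[Theorem \ref{thm:pair}, Theorem \ref{thm:degen}]\label{thm:intro}
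Let $\delta$ be the largest number of components of $Y$, or of $X_0$, passing through one point.
\begin{enumerate}
\item For a log Calabi--Yau pair, $X\setminus Y$ contains a real torus $\T$ of dimension $\delta$ such that, for every $k$,
\[
W_{2k-1}H^k(X\setminus Y;\Q)=\ker\big(H^k(X\setminus Y;\Q)\longrightarrow H^k(\T;\Q)\big).
\]
\item For a Calabi--Yau degeneration, $X_1$ contains a real torus $\T$ of dimension $\delta-1$ such that, for every $k$,
\[
W_{2k-1}H^k(X_1;\Q)=\ker\big(H^k(X_1;\Q)\longrightarrow H^k(\T;\Q)\big).
\]
\end{enumerate}
In both cases one may take for $\T$ the torus $\T_p$ at any point $p$ of any minimal stratum.
\end{theorem}

The tori are those of \cite{harder}. Suppose that $p$ lies on exactly $m$ components of $Y$. Choose coordinates centered at $p$ in which $Y=\{z_1\cdots z_m=0\}$, and for small $\varepsilon>0$ put
\begin{equation}\label{eq:torus}
\T_p=\{|z_1|=\dots=|z_m|=\varepsilon,\ z_j=0\text{ for }j>m\}.
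\end{equation}
For a point $p\in X_0$, choose the coordinates so that $\pi=z_1\cdots z_m$, and let $\T_p$ be the intersection of (\ref{eq:torus}) with $X_t$, where $t=\varepsilon^m$. This is a torus of dimension $m-1$, which we carry to $X_1$ by trivializing $\pi$ over the segment $[t,1]$.

Harder was motivated by the P=W conjecture at the highest weight, a question taken further by Mauri, Mazzon and Stevenson \cite{mms}. The same tori appear in work on hyperk\"ahler degenerations by Huybrechts and Mauri \cite{hm} and by Engel and Mauri \cite{em}.

The only earlier proof of Theorem \ref{thm:intro} that we know is the original one. It first shows that the tori at all the minimal strata together detect $W_{2k-1}$. For pairs, this uses the generalized Leray cycles of El Zein and N\'emethi \cite{en}. For degenerations, it uses an adaptation of the Picard--Lefschetz theory of Clemens \cite{clemens}. The tori are then moved into one another, inside a real oriented blow up, along chains of rational curves. These curves come from Koll\'ar's theorem that minimal log canonical centers are $\mathbb{P}^1$-linked \cite[Theorem 10]{kollar}. That theorem is the deep step, and its proof runs a minimal model program using \cite{bchm}.

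We compare residues instead of moving tori. The highest order residues of a class $a\in H^k$ form a finite collection of numbers. All of them vanish exactly when $a\in W_{2k-1}$, and those at $p$ vanish exactly when $a|_{\T_p}=0$. They also satisfy linear relations given by the residue theorem. So both halves of Theorem \ref{thm:intro} reduce to one statement, Proposition \ref{prop:key}: in the Calabi--Yau case, a solution of these relations which vanishes at one minimal stratum is zero. We prove it by induction on the dimension. The only obstacle is a disconnected boundary, and this is where Koll\'ar needs the minimal model program. For our linear problem it is enough to know that certain divisors are smooth and have independent classes, and Lemma \ref{lem:disconnected} deduces this from Serre duality.

Several ingredients are borrowed. The description of the top weight by residues is read off from the complexes of Deligne \cite{deligne} and Steenbrink \cite{steenbrink}. The shape of the induction, which passes along adjacent components and treats a disconnected boundary separately, is that of Koll\'ar's proof. For projective manifolds the statement of Lemma \ref{lem:disconnected} also follows from his work, so what we add there is the direct argument. The cohomology of the structure sheaf of a Calabi--Yau boundary is used in a similar way by Koll\'ar and Xu \cite{kx}. A relative of Proposition \ref{prop:key}, for logarithmic forms which vanish along a boundary component, is derived by Guenancia from the semistability of the logarithmic cotangent bundle \cite[proof of Lemma 2.7]{guenancia}. Of these works, our proof relies only on \cite{deligne} and \cite{steenbrink}.

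\subsection*{Organization}
Section \ref{sect:pair} contains the main argument and proves Theorem \ref{thm:intro}(1). Section \ref{sect:degen} defines the residues for a degeneration and deduces Theorem \ref{thm:intro}(2). Both sides of each equality in the theorem are defined over $\Q$, so all proofs use complex coefficients.

\section{The top weight for a log Calabi--Yau pair}\label{sect:pair}

\subsection{Review of Deligne's construction}\label{sect:deligne}

Let $V$ be a connected complex manifold and let $D=D_1+\dots+D_r$ be a compact snc divisor on it. Each $D_i$ is smooth. For the sake of induction we allow it to be disconnected or empty, and a \emph{component} of $D$ means an irreducible component. For a tuple $I=(i_1,\dots,i_k)$ of distinct indices, put
\[
D_I=D_{i_1}\cap\dots\cap D_{i_k},\qquad D_\emptyset=V,\qquad D_I^\circ=D_I\setminus\bigcup_{i\notin I}D_i .
\]
Concatenation of tuples is written as juxtaposition. A \emph{stratum} is a connected component of some $D_I$. It is \emph{minimal} if it contains no other stratum.

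Let $L^\bullet=\Omega_V^\bullet(\log D)$, and let $W_jL^\bullet$ be the subcomplex spanned by forms with at most $j$ logarithmic factors. If $z_i$ is a local equation of $D_i$, the residue $\Res_I$ takes the coefficient of $dz_{i_1}/z_{i_1}\wedge\dots\wedge dz_{i_k}/z_{i_k}$ and restricts it to $D_I$. For $p\in V$, let $\Lambda_p$ be the vector space with basis the forms $dz_i/z_i$ such that $p\in D_i$. We need the following standard facts, found in \cite[\S\S 3.1--3.2]{deligne} or \cite[Chapter 4]{ps}. We suppress signs which depend only on degrees.

\begin{enumerate}
\item[(D1)] $\Res_I$ is a map of complexes, of degree $-|I|$, from $L^\bullet$ to the logarithmic complex of $D_I$. It is alternating in $I$, and $\Res_{Ji}=\Res_i\circ\Res_J$. The residues identify $L^k/W_{k-1}L^k$ with $\bigoplus_{i_1<\dots<i_k}\cO_{D_I}$.
\item[(D2)] $L^\bullet$ is quasi-isomorphic to the derived pushforward of the constant sheaf on $V\setminus D$. Thus $\bH^k(L^\bullet)=H^k(V\setminus D)$, and the map to the stalk $\mathcal{H}^k(L^\bullet)_p=H^k(\T_p)$ is restriction to $\T_p$. The natural map $\bigwedge^k\Lambda_p\to\mathcal{H}^k(L^\bullet)_p$ is an isomorphism.
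\item[(D3)] For $V$ projective, $W_{k+j}H^k(V\setminus D)$ is by definition the image of $\bH^k(W_jL^\bullet)$.
\end{enumerate}

\subsection{Balanced systems}

\begin{defn}\label{defn:balanced}
Let $s=(s_I)_{|I|=k}$ be a family of locally constant functions $s_I:D_I\to\C$ which is alternating in $I$. For each tuple $J$ of length $k-1$, it gives a divisor with complex coefficients on $D_J$,
\[
\dv_J(s)=\sum_{i\notin J}s_{Ji}\,D_{Ji},
\]
where each connected component of $D_{Ji}$ is weighted by the value of $s_{Ji}$ on it. We call $s$ a \emph{balanced system of degree $k$} if every $\dv_J(s)$ has zero class in $H^2(D_J)$. We say that $s$ \emph{vanishes at $p$} if $s_I(p)=0$ whenever $p\in D_I$.
\end{defn}

A balanced system of degree $0$ is just a constant. In general, the condition says that $s$ is killed by the first differential of the weight spectral sequence, but we will not need that spectral sequence.

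By (D1) and (D2), residues give maps $H^k(V\setminus D)\to H^{k-|I|}(D_I^\circ)$. When $|I|=k$, the target is the space of locally constant functions on $D_I$.

\begin{proposition}\label{prop:respair}
Let $V$ be projective. For $a\in H^k(V\setminus D)$, put $s(a)=(\Res_Ia)_{|I|=k}$.
\begin{enumerate}
\item The system $s(a)$ is balanced.
\item It is zero if and only if $a\in W_{2k-1}H^k(V\setminus D)$.
\item It vanishes at $p$ if and only if $a|_{\T_p}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $|J|=k-1$. The cohomology sequence of the pair $(D_J,D_J^\circ)$ contains
\begin{equation}\label{eq:gysin}
H^1(D_J^\circ)\xrightarrow{\ \Res\ }\bigoplus_{i\notin J}H^0(D_{Ji})\longrightarrow H^2(D_J),
\end{equation}
where the second map takes a divisor to its class. The first map sends $\Res_Ja$ to $\dv_J(s(a))$, so this divisor has zero class.

(2) The complex $Q^\bullet=L^\bullet/W_{k-1}L^\bullet$ is zero in degrees below $k$. Hence $\bH^k(Q^\bullet)$ is a subspace of $H^0(Q^k)$. By (D1), $H^0(Q^k)=\bigoplus H^0(D_I,\cO_{D_I})$, and the image of $a$ in this space is $s(a)$. So $s(a)=0$ exactly when $a$ comes from $\bH^k(W_{k-1}L^\bullet)$. Now apply (D3).

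(3) By (D2), the numbers $s(a)_I(p)$ are the coordinates of $a|_{\T_p}$ in the standard basis of $\bigwedge^k\Lambda_p$.
\end{proof}

Next we restrict balanced systems to a component $E$ of $D$. Number the divisors so that $E\subset D_1$, and give $E$ the snc divisor $D^E=\sum_{i>1}D_i\cap E$. The strata of $(E,D^E)$ are the strata of $(V,D)$ contained in $E$. A balanced system $s$ of degree $k\geq 1$ gives two families on $E$, indexed by tuples which do not contain $1$:
\[
s'_J=s_{1J}|_{E\cap D_J}\quad(|J|=k-1),\qquad\qquad s''_I=s_I|_{E\cap D_I}\quad(|I|=k).
\]
The system $s$ vanishes at a point of $E$ if and only if both $s'$ and $s''$ vanish there.

\begin{lemma}\label{lem:restrict}
The family $s'$ is balanced. If $s'=0$, then $s''$ is balanced.
\end{lemma}

\begin{proof}
For $|J|=k-2$, the divisor $\dv_J(s')$ is the part of $\dv_{1J}(s)$ lying on $E\cap D_J$, which is open and closed in $D_{1J}$. So its class is zero.

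Suppose that $s'=0$, and let $|J|=k-1$ with $1\notin J$. The term $s_{J1}D_{J1}$ of $\dv_J(s)$ is then supported on $D_1\setminus E$, which is disjoint from $E$. The other terms are transverse to $E\cap D_J$ and cut out $\dv_J(s'')$ on it. Thus the class of $\dv_J(s'')$ is the restriction of the class of $\dv_J(s)$, which is zero.
\end{proof}

\subsection{The Calabi--Yau case}

The following lemma takes the place of $\mathbb{P}^1$-linking.

\begin{lemma}\label{lem:disconnected}
Let $V$ be compact K\"ahler with $K_V+D\sim 0$, and let $C_0$ be a connected component of $D$. Then $B=D-C_0$ is smooth, and the classes of its components are linearly independent in $H^2(V)$.
\end{lemma}

\begin{proof}
Let $n=\dim V$. Since $K_V+B\sim -C_0$ has no nonzero sections, Serre duality gives $H^n(V,\cO_V(-B))=0$. Therefore the restriction map
\[
H^{n-1}(V,\cO_V)\longrightarrow H^{n-1}(B,\cO_B)=\bigoplus_CH^{n-1}(C,\cO_C)
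\]
is surjective, where $C$ runs over the connected components of $B$. The dualizing sheaf of $C$ is $\cO(K_V+D)|_C\cong\cO_C$, so each summand is dual to $H^0(C,\cO_C)=\C$. By Hodge symmetry, every class in $H^{n-1}(V,\cO_V)$ is represented by the conjugate of a holomorphic form. Hence for each $C$ there is a holomorphic $(n-1)$-form $\eta_C$ on $V$ such that the class of $\overline{\eta}_C$ is nonzero on $C$ and zero on every other connected component of $B$.

The form $\eta_C$ has nonzero pullback to some irreducible component $E$ of $C$. To see this, let $E_i$ be the irreducible components of $C$, and consider the Mayer--Vietoris resolution
\[
0\longrightarrow\cO_C\longrightarrow\bigoplus_i\cO_{E_i}\longrightarrow\bigoplus_{i<j}\cO_{E_i\cap E_j}\longrightarrow\cdots.
\]
Taking Dolbeault resolutions of its terms gives a double complex which computes $H^*(C,\cO_C)$. In this complex the class of $\overline{\eta}_C$ is represented by its pullbacks to the $E_i$, so they are not all zero.

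As $\dim E=n-1$, we have found a nonzero section of $K_E$. But $K_E\sim-(D-E)|_E$ by adjunction, so $E$ meets no other component of $D$. Thus $C=E$, and $B$ is smooth.

Every other component $C'$ of $B$ is now a compact K\"ahler manifold on which $\overline{\eta}_C$ has zero Dolbeault class. By Hodge symmetry on $C'$, the pullback of $\eta_C$ to $C'$ is zero. So the closed form $\eta_C\wedge\overline{\eta}_C$ has nonzero integral over $C$ and zero integral over each such $C'$. This proves the independence.
\end{proof}

We state the main step so that it covers degenerations as well as pairs.

\begin{proposition}\label{prop:key}
Let $V$ be K\"ahler with $K_V+D\sim 0$. Assume that $V$ is compact or that $D$ is connected.
\begin{enumerate}
\item A balanced system which vanishes at one point of a minimal stratum is zero.
\item All minimal strata have the same dimension.
\end{enumerate}
\end{proposition}

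\begin{proof}
Both statements are clear if $D$ is empty, so assume that it is not. We use induction on $\dim V$. Every component $E$ of $D$ is compact K\"ahler, and $K_E+D^E\sim0$ by adjunction, so the proposition holds for $(E,D^E)$. Note also that two components which meet have a minimal stratum in common.

(1) Let $s$ be balanced of degree $k$, and let it vanish at a point $p$ of a minimal stratum. The case $k=0$ is trivial, so let $k\geq1$. Take a component $E$ through $p$. The system $s'$ on $E$ is balanced by Lemma \ref{lem:restrict} and vanishes at $p$, so $s'=0$ by induction. Then $s''$ is balanced by the same lemma and vanishes at $p$, so $s''=0$ as well. Hence $s$ vanishes at every point of $E$.

Any component which meets $E$ therefore contains a minimal stratum on which $s$ vanishes, and we can repeat the argument there. It follows that $s$ vanishes at every point of the connected component $C_0$ of $D$ which contains $p$.

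If $D=C_0$ we are done. Otherwise $V$ is compact, and Lemma \ref{lem:disconnected} applies to $B=D-C_0$. If $k\geq2$, then every $D_I$ with $|I|=k$ lies in $C_0$, because $B$ is smooth. So $s=0$. If $k=1$, then $\dv_\emptyset(s)$ is a linear combination of the components of $B$ whose class is zero. Its coefficients vanish, and again $s=0$.

(2) By induction, the minimal strata in any one component have the same dimension. If $D$ is connected, the claim follows by passing along adjacent components. If not, Lemma \ref{lem:disconnected}, applied with two different choices of $C_0$, shows that $D$ is smooth. The minimal strata are then its components.
\end{proof}

\begin{theorem}\label{thm:pair}
Let $(X,Y)$ be a log Calabi--Yau pair and let $p$ be a point of a minimal stratum. Then $\dim\T_p=\delta$, and for every $k$,
\[
W_{2k-1}H^k(X\setminus Y;\Q)=\ker\big(H^k(X\setminus Y;\Q)\longrightarrow H^k(\T_p;\Q)\big).
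\]
\end{theorem}

\begin{proof}
Take $(V,D)=(X,Y)$. A stratum of codimension $\delta$ is minimal, so by Proposition \ref{prop:key}(2) the point $p$ lies on exactly $\delta$ components. For $a\in H^k(X\setminus Y)$, Propositions \ref{prop:respair} and \ref{prop:key}(1) give
\begin{equation}\label{eq:chain}
a\in W_{2k-1}\iff s(a)=0\iff s(a)\text{ vanishes at }p\iff a|_{\T_p}=0.
\end{equation}
This is the required equality.
\end{proof}

\begin{remark}
The same proof works when $X$ is only compact K\"ahler, with $W_\bullet$ defined as in (D3). Harder's route shows along the way that the tori at different minimal strata are homotopic. That fact is not part of Theorem \ref{thm:intro}, and we neither use it nor reprove it.
\end{remark}

\section{The top weight for a Calabi--Yau degeneration}\label{sect:degen}

Proposition \ref{prop:key} already applies to $(\mathscr{X},X_0)$. It remains to give the counterpart of Proposition \ref{prop:respair}.

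\subsection{Review of Steenbrink's construction}

We use the notation of Section \ref{sect:deligne} with $(V,D)=(\mathscr{X},X_0)$. Put $\theta=d\pi/\pi$ and
\[
\Psi^\bullet=L^\bullet/(\theta\wedge L^{\bullet-1}+\pi L^\bullet).
\]
This is the relative logarithmic de Rham complex restricted to $X_0$. At a point $p\in X_0$ we take coordinates with $\pi=z_1\cdots z_m$, so that $\theta=\sum_{i\leq m} dz_i/z_i$ is a nonzero element of $\Lambda_p$. We need the following parts of the construction of the limit mixed Hodge structure, found in \cite[\S\S 1, 2, 4]{steenbrink} or \cite[\S 11.2]{ps}.

\begin{enumerate}
\item[(S1)] $\Psi^\bullet$ is quasi-isomorphic to the complex of nearby cycles. Thus $\bH^k(\Psi^\bullet)=H^k(X_1)$, and the map to the stalk $\mathcal{H}^k(\Psi^\bullet)_p$ is restriction to the Milnor fiber $\{z_1\cdots z_m=t\}$, which deformation retracts onto $\T_p$. The natural map $\bigwedge^k(\Lambda_p/\C\theta)\to\mathcal{H}^k(\Psi^\bullet)_p$ is an isomorphism.
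\item[(S2)] Let $A^\bullet$ be the total complex of
\[
A^{i,j}=L^{i+j+1}/W_jL^{i+j+1}\qquad(i,j\geq0),
\]
with differentials $d$ and $\theta\wedge$. The maps $\theta\wedge:\Psi^i\to A^{i,0}$ define a quasi-isomorphism $\Psi^\bullet\to A^\bullet$.
\item[(S3)] Let $W_\ell A^{i,j}$ be the image of $W_{\ell+2j+1}L^{i+j+1}$. Then $W_{k+\ell}H^k(X_1)$ is by definition the image of $\bH^k(W_\ell A^\bullet)$.
\end{enumerate}
This filtration coincides with the monodromy weight filtration \cite[\S 11.3]{ps}, although monodromy plays no part below.

For $I\neq\emptyset$, the function $\pi$ vanishes on $D_I$. So $\omega\mapsto\Res_I(\theta\wedge\omega)$ is a well defined map from $\Psi^\bullet$ to the logarithmic complex of $D_I$. It induces a map $H^k(X_1)\to H^{k+1-|I|}(D_I^\circ)$, which we write as $a\mapsto\Res_I(\theta\wedge a)$.

\begin{proposition}\label{prop:resdegen}
Let $k\geq1$. For $a\in H^k(X_1)$, put $s(a)=(\Res_I(\theta\wedge a))_{|I|=k+1}$.
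\begin{enumerate}
\item The system $s(a)$ is balanced of degree $k+1$.
\item It is zero if and only if $a\in W_{2k-1}H^k(X_1)$.
\item It vanishes at $p\in X_0$ if and only if $a|_{\T_p}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $|J|=k$, the first map of (\ref{eq:gysin}) sends $\Res_J(\theta\wedge a)\in H^1(D_J^\circ)$ to $\dv_J(s(a))$. So this divisor has zero class.

(2) Let $Q^\bullet=A^\bullet/W_{k-1}A^\bullet$. Its term of bidegree $(i,j)$ is $L^{i+j+1}/W_{k+2j}L^{i+j+1}$, which is zero unless $i\geq k+j$. Hence $Q^\bullet$ is zero in degrees below $k$, and by (D1)
\[
Q^k=L^{k+1}/W_kL^{k+1}=\bigoplus_{i_1<\dots<i_{k+1}}\cO_{D_I}.
\]
So $\bH^k(Q^\bullet)$ is a subspace of $H^0(Q^k)$, and by (S2) the image of $a$ in this space is $s(a)$. Therefore $s(a)=0$ exactly when $a$ comes from $\bH^k(W_{k-1}A^\bullet)$. Now apply (S3).

(3) By (S1), we may view $a|_{\T_p}$ as an element of $\bigwedge^k(\Lambda_p/\C\theta)$. The numbers $s(a)_I(p)$ are the coordinates of its image under
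\[
\theta\wedge:\textstyle\bigwedge^k(\Lambda_p/\C\theta)\longrightarrow\bigwedge^{k+1}\Lambda_p .
\]
This map is injective, as one sees by extending $\theta$ to a basis of $\Lambda_p$.
\end{proof}

\subsection{The Calabi--Yau case}

\begin{theorem}\label{thm:degen}
Let $(\mathscr{X},\pi)$ be a Calabi--Yau degeneration and let $p$ be a point of a minimal stratum of $X_0$. Then $\dim\T_p=\delta-1$, and for every $k$,
\[
W_{2k-1}H^k(X_1;\Q)=\ker\big(H^k(X_1;\Q)\longrightarrow H^k(\T_p;\Q)\big).
\]
\end{theorem}

\begin{proof}
The divisor $X_0$ is compact, connected and principal. So $K_{\mathscr{X}}+X_0\sim0$, and Proposition \ref{prop:key} applies to $(\mathscr{X},X_0)$. By its second part, $p$ lies on exactly $\delta$ components, and $\dim\T_p=\delta-1$. For $k=0$ both sides of the equality are zero, since $X_1$ is connected. For $k\geq1$, Propositions \ref{prop:resdegen} and \ref{prop:key}(1) give the equivalences (\ref{eq:chain}) for every $a\in H^k(X_1)$.
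\end{proof}

\begin{thebibliography}{99}

\bibitem{bchm}
C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{clemens}
C.~H. Clemens, \emph{Picard--Lefschetz theorem for families of nonsingular algebraic varieties acquiring ordinary singularities}, Trans. Amer. Math. Soc. \textbf{136} (1969), 93--108.

\bibitem{deligne}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{40} (1971), 5--57.

\bibitem{en}
F.~El Zein and A.~N\'emethi, \emph{On the weight filtration of the homology of algebraic varieties: the generalized Leray cycles}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 869--903.

\bibitem{em}
P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem{guenancia}
H.~Guenancia, \emph{Irreducible log Calabi--Yau pairs}, arXiv:2612.26317.

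\bibitem{harder}
A.~Harder, \emph{Torus fibers and the weight filtration}, arXiv:1908.05110.

\bibitem{hm}
D.~Huybrechts and M.~Mauri, \emph{Lagrangian fibrations}, Milan J. Math. \textbf{90} (2022), 459--483.

\bibitem{kollar}
J.~Koll\'ar, \emph{Sources of log canonical centers}, arXiv:1107.2863.

\bibitem{kx}
J.~Koll\'ar and C.~Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. \textbf{205} (2016), 527--557.

\bibitem{mms}
M.~Mauri, E.~Mazzon and M.~Stevenson, \emph{On the geometric P=W conjecture}, arXiv:1810.11837.

\bibitem{ps}
C.~A.~M. Peters and J.~H.~M. Steenbrink, \emph{Mixed Hodge structures}, Ergeb. Math. Grenzgeb. (3) \textbf{52}, Springer, 2008.

\bibitem{steenbrink}
J.~H.~M. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

\end{thebibliography}

\end{document}
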